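\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sH}{{\sf H}}
\newcommand{\sK}{{\sf K}}
\newcommand{\sL}{{\sf L}}
\newcommand{\sM}{{\sf M}}
\newcommand{\sN}{{\sf N}}
\newcommand{\dS}{\mathrm{dS}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
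\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Non-modular covariant nets from reversed boosts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the one-particle nets of Morinelli and Neeb on
two-dimensional de Sitter spacetime are not modular covariant: their modular
groups act as the boosts run backwards. The corresponding result on
three-dimensional Minkowski space follows.
\end{abstract}
\tableofcontents

\section{Introduction}

Tomita--Takesaki theory attaches a one-parameter unitary group to a von Neumann
algebra with a cyclic and separating vector and, more generally, to a standard
subspace of a Hilbert space. In Algebraic Quantum Field Theory, the
Bisognano--Wichmann property \cite{BW76} identifies this group, for a wedge
region, with the unitaries representing the boosts of the wedge. Modular
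covariance asks only that the two groups move the members of the net in the
same way \cite{BGL95,GL95}.

Examples with the second property but not the first can be found in
\cite{LMR16,Mo18}. Yngvason \cite{Yn94} found translation covariant nets that
violate modular covariance. A Poincar\'e covariant example, which also violates
the spectrum condition, appears in \cite[\S5.3]{BDFS00}.

Working with the abstract wedges of \cite{MN21}, Morinelli and Neeb constructed
a family of Lorentz covariant nets on de Sitter space $\dS^2$ that are not
modular covariant \cite[Thm.~3.4]{MN22}; see also the survey
\cite[\S3.1]{Mo25}. They start from a non-symmetric Euler element $h$ of a
simple Lie algebra and transport its Brunetti--Guido--Longo (BGL) subspace by a
subgroup $\SL_2(\R)$. Their proof turns modular covariance into a condition on
the stabilizer of this subspace, passes to the Lie algebra of the stabilizer,
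and checks that the resulting condition on brackets fails
\cite[Lemma~3.1, Rem.~3.2]{MN22}. The subgroup is obtained from restricted
roots, Weyl reflections and a characterization of symmetric Euler elements
\cite[Lemma~2.15]{MN22}. We know of no other proof.

Here we compute the modular action directly. On the subgroup $\SL_2(\R)$,
conjugation by $\exp(th)$ is conjugation by a boost with parameter $-t$. This
gives in one line
\[ \Delta_{\sH(W_1)}^{-it/2\pi}\,\sH(W_2)=\sH(\Lambda_{W_1}(-t)W_2), \]
whereas modular covariance requires $\Lambda_{W_1}(t)$. The two signs give
different subspaces because a boost contracts a unipotent subgroup to the
identity. No stabilizer criterion and no differentiation are needed. The
argument applies to every Euler element, symmetric or not, and it exhibits one
pair of wedges for which modular covariance fails at every $t\neq0$. We also
construct the subgroup, without root systems, so that no result of
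\cite{MN21,MN22} is used.

The closest earlier idea is \cite[Ex.~3.3]{MN22}, where the inverted boost flow
is observed for the dual of a BGL net of the Lorentz group. The opposite sign
also occurs infinitesimally in \cite[Rem.~3.2(c)]{MN22}. Our point is that the
mechanism of that example accounts for the whole family. The contraction
argument is the one behind Mautner's Lemma \cite{Ma57}.

Section~\ref{sec:2} fixes the setting. Section~\ref{sec:3} contains the proof,
an explicit example and the passage to Minkowski space.
Section~\ref{sec:4} records some consequences of the formula above.

\section{Preliminaries}\label{sec:2}

We recall standard subspaces, wedges and nets, and then describe the group
theoretic data of the construction. All representations are strongly
continuous.

\subsection{Standard subspaces}

A closed real subspace $\sN$ of a complex Hilbert space $\cH$ is
\emph{standard} if $\sN\cap i\sN=\{0\}$ and $\sN+i\sN$ is dense. The relation
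$\sN=\ker(J\Delta^{1/2}-\one)$ is a bijection between standard subspaces and
pairs $(\Delta,J)$, where $\Delta>0$ is selfadjoint and $J$ is an antiunitary
involution commuting with all $\Delta^{it}$ \cite[Prop.~3.2]{Lo08}. We denote
the pair of $\sN$ by $(\Delta_\sN,J_\sN)$ and put
\[ \delta_\sN(t):=\Delta_\sN^{-it/2\pi}. \]
For a unitary $T$, the pair of $T\sN$ is $(T\Delta_\sN T^*,TJ_\sN T^*)$. Hence
\begin{equation}\label{eq:fix}
T\sN=\sN\quad\Longleftrightarrow\quad
T\text{ commutes with }J_\sN\text{ and with all }\delta_\sN(t).
\end{equation}
In particular $\delta_\sN(t)\sN=\sN$.

\subsection{Wedges and nets}

We identify $x\in\R^{1+2}$ with the symmetric matrix
$X=\left(\begin{smallmatrix}x_0+x_1&x_2\\x_2&x_0-x_1\end{smallmatrix}\right)$.
The action $X\mapsto gXg^\top$ defines the double covering
$\Lambda\colon\SL_2(\R)\to\SO_{1,2}(\R)^\uparrow$, and we write $gW$ for
$\Lambda(g)W$. The matrices
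\[ k:=\tfrac12\diag(1,-1),\qquad a(t):=\exp(tk),\qquad
n(s):=\begin{pmatrix}1&s\\0&1\end{pmatrix} \]
satisfy
\begin{equation}\label{eq:an}
a(t)n(s)a(-t)=n(e^ts).
\end{equation}

Let $\dS^2:=\{x: x_0^2-x_1^2-x_2^2=-1\}$, $W_R:=\{x:|x_0|<x_1\}$ and
$W_0:=W_R\cap\dS^2$. The \emph{wedges} of $\dS^2$ are the sets $W=gW_0$ with
$g\in\SL_2(\R)$. An element of $\SO_{1,2}(\R)^\uparrow$ preserving $W_0$
preserves the cone $W_R$ over it and the edge of $W_R$, so it is a boost
$\Lambda(a(t))$ of the $(x_0,x_1)$-plane. The stabilizer of $W_0$ in
$\SL_2(\R)$ is therefore the diagonal subgroup
\[ D:=\{\pm a(t):t\in\R\}. \]
The boosts of $W=gW_0$ are $\Lambda_W(t):=\Lambda(ga(t)g^{-1})$.

\begin{definition}
A \emph{net} on $\dS^2$ assigns a standard subspace $\sH(W)\subseteq\cH$ to
each wedge $W$. It is \emph{Lorentz covariant} for a unitary representation $V$
of $\SL_2(\R)$ if $V(g)\sH(W)=\sH(gW)$ for all $g$ and $W$. It is
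\emph{modular covariant} if
\begin{equation}\tag{MC}\label{eq:MC}
\delta_{\sH(W_1)}(t)\,\sH(W_2)=\sH(\Lambda_{W_1}(t)W_2)
\quad\text{for all wedges }W_1,W_2\text{ and all }t\in\R.
\end{equation}
\end{definition}

Isotony is automatic, as no wedge of $\dS^2$ properly contains another.

\subsection{Euler elements and $\SL_2(\R)$}\label{sec:euler}

Let $\g$ be a simple real Lie algebra and $h\in\g$ an \emph{Euler element}.
This means that $h\ne0$ and $\g=\g_{-1}\oplus\g_0\oplus\g_1$, where
$\g_j:=\ker(\ad h-j)$. Let $\sigma_h$ be the automorphism of $\g$ that equals
$(-1)^j$ on $\g_j$, and put
\[ G^\uparrow:=\Inn(\g)=\langle e^{\ad\g}\rangle,\qquad
G:=G^\uparrow\rtimes\{\one,\sigma_h\}. \]
We identify the Lie algebra of $G^\uparrow$ with $\g$. One calls $h$
\emph{symmetric} if $-h\in G^\uparrow h$.

A representation $U$ of $G$ is \emph{(anti-)unitary} if $U(G^\uparrow)$
consists of unitaries and $U(\sigma_h)$ is antiunitary. Since $\sigma_h$
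commutes with $\exp(\R h)$, there is a unique standard subspace
$\sN=\sN_U(W_h)$ with
\begin{equation}\label{eq:bgl}
\delta_\sN(t)=U(\exp th)\qquad\text{and}\qquad J_\sN=U(\sigma_h).
\end{equation}
It is the \emph{BGL subspace} of the Euler wedge $W_h=(h,\sigma_h)$
(cf.\ \cite{BGL02}).

\begin{definition}
A non-trivial Lie group homomorphism $\phi\colon\SL_2(\R)\to G^\uparrow$ is
\emph{adapted} to $h$ if
\begin{equation}\label{eq:adapted}
h=h_c-h_1,\qquad\text{where}\quad h_1:=d\phi(k)\quad\text{and}\quad
[h_c,d\phi(\fsl_2(\R))]=\{0\}.
\end{equation}
Then $h_1\ne0$, and $\phi(\SL_2(\R))$ fixes $h_c$ because it is connected.
\end{definition}

The following lemma only supplies the data for the construction. Part (a) is a
case of the graded Jacobson--Morozov Theorem (cf.\ \cite[Thm.~2.1]{Le09}). We
derive it from the usual one by the device that completes a regular element of
a Jordan pair to an idempotent \cite{Lo75}.

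\begin{lemma}\label{lem:sl2}
{\rm(a)} Every Euler element $h\in\g$ has an adapted homomorphism.

\noindent{\rm(b)} If $h$ is not symmetric, then every adapted homomorphism is
injective.
\end{lemma}

\begin{proof}
(a) Since $\tr\ad h=0$ and $\ad h\neq0$, there is a non-zero $x\in\g_{-1}$, and
$(\ad x)^3=0$. By the Jacobson--Morozov Theorem, a non-zero nilpotent element
of a semisimple real Lie algebra belongs to an $\fsl_2$-triple
\cite[Ch.~VIII, \S11]{Bo05}. So $[[x,y],x]=2x$ for some $y\in\g$. As
$(\ad x)^2$ vanishes on $\g_{-1}+\g_0$, we may take $y\in\g_1$. Put $z:=[x,y]$
and $f:=-\frac12[z,y]\in\g_1$. Since $[y,f]=0$, the Jacobi identity gives
\[ [z,x]=2x,\qquad [x,f]=-\tfrac12[[x,z],y]=z,\qquad
[z,f]=[[x,f],y]=-2f. \]
Thus $(x,z,f)$ defines an embedding $\fsl_2(\R)\to\g$ with $k\mapsto z/2$, and
$h+z/2$ commutes with the generators $x$ and $f$ of its image. Every finite
dimensional representation of $\fsl_2(\R)$ integrates to $\SL_2(\R)$. Applied
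to the adjoint action on $\g$, this yields $\phi$.

(b) Let $w:=\phi\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
Then $h=h_c-h_1$ and $wh=h_c+h_1$ are commuting Euler elements. So $\ad h_c$
and $\ad h_1$ are simultaneously diagonalizable, and their joint eigenvalues
$(\gamma,\kappa)$ satisfy $|\gamma|+|\kappa|\le1$. Suppose that $\phi$ is not
injective. Then $e^{2\pi i\ad h_1}=\phi(-\one)=\one$, so every $\kappa$ is an
integer, and $\kappa=0$ whenever $\gamma\ne0$. In other words, $h_1$ commutes
with $\fm:=[h_c,\g]$. The subalgebra generated by $\fm$ is normalized by
$\fm+\ker\ad h_c=\g$, so it is an ideal. It commutes with $h_1\neq0$, so it is
zero. Hence $h_c=0$ and $wh=-h$, i.e., $h$ is symmetric.
\end{proof}

\begin{remark}\label{rem:data}
In \cite[\S3.2.1]{MN22}, $h$ is non-symmetric and lies in a subalgebra
$\fb\cong\fgl_2(\R)$. It is written as $h_c-h_1$, with $h_c$ central in $\fb$,
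and $[\fb,\fb]$ is identified with $\fsl_2(\R)$ so that $h_1$ generates the
boosts of $W_0$. Any such identification integrates to an adapted homomorphism.
Conversely, let $\phi$ be adapted to a non-symmetric $h$. Then $wh\neq-h$ gives
$h_c\ne0$, so $\fb:=\R h_c\oplus d\phi(\fsl_2(\R))\cong\fgl_2(\R)$. By
Lemma~\ref{lem:sl2}(b), $\phi$ identifies $\SL_2(\R)$ with the group
$H^\uparrow=\langle e^{\ad[\fb,\fb]}\rangle$ used there.
\end{remark}

\section{One-particle nets without modular covariance}\label{sec:3}

We first isolate the argument, which involves only $\SL_2(\R)$ and one standard
subspace. We then apply it to de Sitter and Minkowski space.

\subsection{A reversal principle}

\begin{proposition}\label{prop:rev}
Let $V$ be a unitary representation of $\SL_2(\R)$ and $\sN$ a $V(D)$-invariant
standard subspace such that
\begin{equation}\label{eq:rev}
\delta_\sN(t)V(g)\delta_\sN(-t)=V\big(a(-t)\,g\,a(t)\big)
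\qquad\text{for }g\in\SL_2(\R),\ t\in\R.
\end{equation}
Then $\sH(gW_0):=V(g)\sN$ is a Lorentz covariant net with the following
properties.
\begin{itemize}
\item[\rm(a)] $\delta_{\sH(W_1)}(t)\,\sH(W_2)=\sH(\Lambda_{W_1}(-t)W_2)$ for
all $W_1,W_2$ and $t$.
\item[\rm(b)] If $V$ is non-trivial, then the subspaces $\sH(n(s)W_0)$,
$s\in\R$, are pairwise distinct, and \eqref{eq:MC} fails for $W_1=W_0$,
$W_2=n(1)W_0$ and every $t\neq0$.
\end{itemize}
\end{proposition}

\begin{proof}
The net is well defined because $D$ is the stabilizer of $W_0$, and it is
covariant by definition.

(a) By covariance we may assume that $W_1=W_0$. From $\delta_\sN(-t)\sN=\sN$
and \eqref{eq:rev} we get
\[ \delta_\sN(t)\,\sH(gW_0)=V\big(a(-t)\,g\,a(t)\big)\sN=\sH(a(-t)gW_0). \]

(b) Suppose that $\sH(n(s_1)W_0)=\sH(n(s_2)W_0)$ and put $s:=s_1-s_2$. Then
$V(n(s))$ fixes $\sN$, so it commutes with $\delta_\sN$ by \eqref{eq:fix}. Now
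\eqref{eq:rev} and \eqref{eq:an} give
\[ V(n(s))=V(n(e^{-t}s))\longrightarrow\one
\qquad\text{strongly as }t\to\infty. \]
So $n(s)\in\ker V$. Every proper normal subgroup of $\SL_2(\R)$ lies in
$\{\pm\one\}$, hence $s=0$.

For $W_1=W_0$ and $W_2=n(1)W_0$, the two sides of \eqref{eq:MC} are
$\sH(n(e^{-t})W_0)$ and $\sH(n(e^{t})W_0)$, by (a) and \eqref{eq:an}. They
differ for $t\ne0$.
\end{proof}

\subsection{The nets of Morinelli and Neeb}

\subsubsection{De Sitter spacetime}

\begin{theorem}\label{thm:main}
Let $h$ be an Euler element of a simple real Lie algebra $\g$, and let $U$ be
an (anti-)unitary representation of $G=\Inn(\g)\rtimes\{\one,\sigma_h\}$. Let
$\phi$ be any homomorphism adapted to $h$, and put $V:=U\circ\phi$. Then
\[ \sH^{\dS}(gW_0):=V(g)\,\sN_U(W_h),\qquad g\in\SL_2(\R), \]
defines a net of standard subspaces on $\dS^2$ that is Lorentz covariant for
$V$. Its modular groups act as the reversed boosts. It is not modular
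covariant, unless $U$ is trivial on $G^\uparrow$.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:rev} to $\sN:=\sN_U(W_h)$. The group $\phi(D)$
fixes $h_c$ and $h_1$, hence $h$. It therefore commutes with $\exp(\R h)$ and
$\sigma_h$, so $V(D)$ fixes $\sN$ by \eqref{eq:fix} and \eqref{eq:bgl}. By
\eqref{eq:adapted},
\[ \delta_\sN(t)=U(\exp th_c)\,V(a(-t)), \]
and the first factor commutes with every $V(g)$. This gives \eqref{eq:rev}.

Finally, if $V$ is trivial, then the Lie algebra of $\ker U$ is an ideal
containing $h_1\neq0$. It equals $\g$, so $U$ is trivial on the connected
group $G^\uparrow$.
\end{proof}

\begin{remark}
By Remark~\ref{rem:data}, the case of non-symmetric $h$ is
\cite[Thm.~3.4]{MN22}. The exception cannot be removed: if $U$ is trivial on
$G^\uparrow$, then the net is constant and satisfies \eqref{eq:MC}. This case
is not excluded in the statement in \cite{MN22}, but it is in the proof, which
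uses through \cite[Rem.~3.2(b)]{MN22} that $\ker U$ is discrete. As $\g$ is
simple, $\ker U$ is discrete exactly when $U$ is non-trivial on $G^\uparrow$.
\end{remark}

\subsubsection{An example in $\SL_3(\R)$}

Let $\g=\fsl_3(\R)$, so that $G^\uparrow\cong\SL_3(\R)$. The Euler element
$h=\frac13\diag(-1,2,-1)$ is not symmetric, since the matrices $h$ and $-h$
have different spectra. The involution $\sigma_h$ is conjugation by
$r=\diag(1,-1,1)$. The embedding $\phi(g)=\diag(g,1)$ is adapted to $h$, with
$h_c=\frac16\diag(1,1,-2)$. The formulas
\[ (U(g)\xi)(v):=\xi(g^{-1}v),\qquad (U(\sigma_h)\xi)(v):=\overline{\xi(rv)} \]
define an (anti-)unitary representation of $G$ on $L^2(\R^3)$ that is
non-trivial on $G^\uparrow$. By Theorem~\ref{thm:main}, its net is not modular
covariant.

\subsubsection{Minkowski spacetime}

We use the tensor product construction of \cite[\S3.2.3]{MN22}. The wedges of
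$\R^{1+2}$ are the sets $W=b+gW_R$ with
$(b,g)\in\R^{1+2}\rtimes\SL_2(\R)$. The boosts $\Lambda_W(t)$ are the
corresponding conjugates of $\Lambda(a(t))$, and modular covariance is again
defined by \eqref{eq:MC}. Since $gW_R$ is the only translate of $W$ whose edge
contains $0$, the de Sitter wedge $p(W):=gW_0$ depends only on $W$. The map $p$
is surjective and satisfies
\[ p(b+gW)=g\,p(W),\qquad
p(\Lambda_{W_1}(t)W_2)=\Lambda_{p(W_1)}(t)\,p(W_2). \]
If $W_1\subseteq W_2$, then $W_1$ is a translate of $W_2$, so $p(W_1)=p(W_2)$.

Let $U_0$ be an (anti-)unitary positive energy representation of the proper
Poincar\'e group on $\cK\neq\{0\}$. Its BGL net $\sN_0$ is isotone and
$U_0$-covariant, and $\delta_{\sN_0(W)}(t)=U_0(\Lambda_W(t))$
\cite[\S2, Thm.~3.4]{BGL02}. For standard subspaces $\sK$ and $\sL$, the closed
real span $\sK\otimes\sL$ of the elementary tensors is standard, with modular
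group $\delta_\sK\otimes\delta_\sL$ and conjugation $J_\sK\otimes J_\sL$
\cite[Prop.~2.6]{LMR16}.

\begin{proposition}
Let $\sH$ be a net on $\dS^2$ that is Lorentz covariant for $V$ and not modular
covariant, for instance one from Theorem~{\rm\ref{thm:main}}. Then
\[ \sM(W):=\sH(p(W))\otimes\sN_0(W) \]
is an isotone net of standard subspaces on $\R^{1+2}$. It is covariant for the
positive energy representation $(b,g)\mapsto V(g)\otimes U_0(b,\Lambda(g))$,
and it is not modular covariant.
\end{proposition}

\begin{proof}
Isotony and covariance follow from the properties of $p$ and $\sN_0$. The
energy is positive because translations act only on the second factor. With
$\sL:=\sN_0(\Lambda_{W_1}(t)W_2)$, condition \eqref{eq:MC} for $\sM$ reads
\[ \big(\delta_{\sH(p(W_1))}(t)\,\sH(p(W_2))\big)\otimes\sL
=\sH\big(\Lambda_{p(W_1)}(t)\,p(W_2)\big)\otimes\sL. \]
The factor $\sL$ can be cancelled: since $\cK\ne\{0\}$, the operators
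$\delta_\sK\otimes\delta_\sL$ and $J_\sK\otimes J_\sL$ determine $\delta_\sK$
and $J_\sK$, hence $\sK$. So \eqref{eq:MC} for $\sM$ would imply \eqref{eq:MC}
for $\sH$.
\end{proof}

\section{Outlook: Duality and non-geometric modular groups}\label{sec:4}

Let $\sH$ be a net as in Proposition~\ref{prop:rev}, with $V$ non-trivial.

\medskip
\noindent\textbf{The dual net.}
The symplectic complement
$\sN':=\{\xi:\operatorname{Im}\langle\xi,\sN\rangle=\{0\}\}$ of a standard
subspace is standard. It satisfies $\sN''=\sN$,
$\delta_{\sN'}(t)=\delta_\sN(-t)$ and $(T\sN)'=T\sN'$ for unitary $T$
\cite{Lo08}. By Proposition~\ref{prop:rev}(a), the net $W\mapsto\sH(W)'$ is
therefore modular covariant. So the modular groups in Theorem~\ref{thm:main} do
permute the wedge subspaces, and only their orientation violates \eqref{eq:MC}.

\medskip
\noindent\textbf{Modular groups that do not preserve the net.}
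Combining the two orientations gives a stronger failure. The net
$\widetilde\sH(W):=\sH(W)\oplus\sH(W)'$ is Lorentz covariant for $V\oplus V$,
and
\[ \delta_{\widetilde\sH(W_0)}(t)\,\widetilde\sH(n(1)W_0)
=\sH(n(e^{-t})W_0)\oplus\sH(n(e^{t})W_0)'. \]
If this equals $\widetilde\sH(W)$ for some wedge $W$, then
$\sH(n(e^{-t})W_0)=\sH(W)=\sH(n(e^{t})W_0)$, so $t=0$ by
Proposition~\ref{prop:rev}(b). For $t\neq0$, the image is thus not the subspace
of any wedge.

\medskip
\noindent\textbf{Other groups.}
The proof of Theorem~\ref{thm:main} applies in any graded Lie group, to a pair
$(h,\sigma)$ with $\sigma$ an odd involution fixing $h$, provided that $\phi$
satisfies \eqref{eq:adapted} and $\phi(D)$ commutes with $\sigma$. The
resulting net is modular covariant if and only if $U\circ\phi$ is trivial. This
covers the examples with Lie algebra $\fgl_2(\R)$ in \cite[\S4]{MN22}.

\end{document}
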